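\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\title{Finite and Nonzero Thermal Conductivity at a Critical Point\\
-- The Creutz Cellular Automaton with Omitted Updates --}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat conduction is studied rigorously in the Creutz cellular automaton in
which each update is omitted with a probability $\epsilon>0$, however small.
The Kubo formula is proved to converge to a finite and strictly positive
value at every temperature. The bounds are uniform around the Ising critical
point, so that the energy diffusion constant vanishes there as an inverse
logarithm. Size-independent upper and lower bounds are also obtained for the
linear response between two heat reservoirs. At low temperatures the
conductivity $\kappa$ is doubly exponentially small,
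$T\log\log(1/\kappa)\to4$, in contrast to the Arrhenius form of the first
term of the Kubo formula. For $\epsilon=0$ only a finite-time version of the
low-temperature upper bound is proved.
\end{abstract}

\maketitle

\section{Introduction}

The Creutz cellular automaton (CCA) turns the two-dimensional Ising model
into a dynamical system with a conserved energy \cite{Creutz}. Each site
carries a bounded momentum, and a spin flips when the momentum can pay for
the flip. Since the equilibrium state is exactly known, the CCA is a natural
place to ask how a phase transition affects heat conduction.

Harris and Grant evaluated the first term of the Kubo formula and suggested
that the conductivity vanishes at the critical temperature $T_{\rm C}$
\cite{HG}. Costa and Herrmann reported such vanishing for the Q2R, the
variant without momenta \cite{CH}. Saito, Takesue, and Miyashita found
instead a finite nonzero value by simulation \cite{STM}. They remarked that
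they could judge the convergence of the Kubo formula only numerically. Later
simulations met with freezing below $T_{\rm C}$ and avoided it by adding new
moves to the dynamics \cite{CMV,MT}. We know of no proof, for any order of
updating, that Creutz's moves alone give a nonzero conductivity at even one
temperature.

Rigorous results exist for particle transport. Spohn and Yau proved that the
conductivity of a lattice gas with nondegenerate rates stays positive near
criticality \cite{SY}. For the Kob--Andersen model, whose moves are
constrained but whose equilibrium measure is a product, the self-diffusion
and bulk diffusion coefficients are positive \cite{BT,Sh1}. These works
concern processes in detailed balance. The CCA has constrained moves and a
critical measure at the same time, and its alternating update breaks detailed
balance.

In this paper we keep the Hamiltonian, the flip rule, and the checkerboard
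order of the CCA, and omit each update with probability $\epsilon$. A weak
conservative noise is a customary device in rigorous work on heat conduction
\cite{BO}. The present one adds no new move and carries no energy. We prove
that, for all $0<\epsilon<1$ and $0<T=1/\beta<\infty$, the Kubo formula
converges in the thermodynamic limit and its sum satisfies
\begin{equation}
\epsilon(1-\epsilon)\exp\left[-C(1+\beta)^2e^{4\beta}\right]
\le T^2\kappa(T)\le\frac{2(1-\epsilon)}{\epsilon},
\label{main}
\end{equation}
where $C$ is an absolute constant. In particular $\kappa$ neither vanishes
nor diverges at $T_{\rm C}$. We prove bounds of the same kind for a system
between two reservoirs. We also show that, for each such $\epsilon$,
\begin{equation}
\lim_{T\to0}T\log\log\frac1{\kappa(T)}=4 .
\label{loglog}
\end{equation}
Thus there is no insulating phase, but the estimate $4T^{-2}e^{-8/T}$
obtained from the first Kubo term \cite{HG,STM} does not describe the
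low-temperature conductivity. The bounds (\ref{main}) degenerate as
$\epsilon\to0$, and the case $\epsilon=0$ at $T_{\rm C}$ remains open.

The lower bound rests on two new observations. One is that certain sequences
of flips exchange momenta in every spin configuration, so that the critical
correlations never enter. The other is an inequality which converts a
divergence-free flow into a lower bound for the checkerboard dynamics. It is
a counterpart of the Thomson principle, recently formulated for transport
coefficients under detailed balance in \cite{Sh2,GG}. The use of mobile
frames, percolation, and bootstrap percolation is borrowed from studies of
the Kob--Andersen model \cite{TBF,BT,Sh1}.

Section II defines the model. In Sec.~III we construct a carrier of energy
and the flow associated with it. The bounds (\ref{main}) are derived in
Sec.~IV, and reservoirs are treated in Sec.~V. Section VI deals with low
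temperatures, Sec.~VII with related models, and Sec.~VIII with the remaining
problems. The convergence of the Kubo formula and an estimate of the flow are
proved in the Appendices.

\section{Model}

Consider an $L\times L$ torus with $L$ even and $N=L^2$. Distances are
measured in the maximum norm, and $e_1,e_2$ are the unit vectors. A site
$x=(x_1,x_2)$ has a spin $\sigma_x=\pm1$ and a momentum
$k_x\in\{0,1,2,3\}$. The energy of a state $\omega=(\sigma,k)$ is
\begin{equation}
H=\sum_xE_x,\qquad
E_x=-\sigma_x(\sigma_{x+e_1}+\sigma_{x+e_2})+4k_x .
\end{equation}
The update $\Omega_x$ makes the replacement
\begin{equation}
(\sigma_x,k_x)\to
\Bigl(-\sigma_x,\;k_x-\tfrac12\sigma_x\sum_{y\sim x}\sigma_y\Bigr)
\end{equation}
if the new momentum lies in $[0,3]$, and does nothing otherwise. Here
$y\sim x$ runs over the four nearest neighbors. Each $\Omega_x$ is an
involution which conserves $H$, and hence the Gibbs measure
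$\mu\propto e^{-\beta H}$. Under $\mu$ the momenta are independent of each
other and of the spins.

A site is even or odd according to the parity of $x_1+x_2$. Updates on one
sublattice commute. The step from $\omega^t$ to $\omega^{t+1/2}$ applies
$\Omega_x$ at the even sites with $\xi_x^t=1$, and the step to
$\omega^{t+1}$ does the same at the odd sites. The variables $\xi^t_x$ are
independent, and equal $0$ with probability $\epsilon$ and $1$ with
probability $p=1-\epsilon$. The original CCA is the case $\epsilon=0$.

We write $\langle\cdot\rangle$ for the average over $\xi$ and over
$\omega^0$ drawn from $\mu$, and put $\|f\|^2=\langle|f|^2\rangle$. For any
fixed $\xi$ the state keeps the distribution $\mu$. Therefore the state at
any one instant is independent of the whole array $\xi$. The letters $c,C$
denote positive constants which may change from line to line. They are
absolute except in Appendix A.

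An update at $x$ carries the energy
\begin{equation}
j_x(\omega)=\sigma_{x-e_1}\left[\sigma_x(\Omega_x\omega)-\sigma_x(\omega)\right],
\qquad |j_x|\le2,
\end{equation}
from column $x_1-1$ to column $x_1$. This is the flux derived in \cite{STM}.
Let $J^t$ be the sum of $j_x$ over the updates performed between $t$ and
$t+1$, and let $Q_t=\sum_{s=0}^{t-1}J^s$. The partial Kubo sums and their
averages are
\begin{equation}
\kappa^t=\frac1{NT^2}\sum_{s=0}^t
\left(1-\tfrac12\delta_{s,0}\right)\langle J^0J^s\rangle,\qquad
\bar\kappa^t=\frac1t\sum_{s=0}^{t-1}\kappa^s=\frac{\|Q_t\|^2}{2tNT^2}.
\end{equation}

We call a function $g$ antisymmetric at $x$ if $g\circ\Omega_x=-g$. An
example is $j_x$. The invariance of $\mu$ gives, for such $g$,
\begin{equation}
\langle gf\rangle=0\quad\text{if $f$ does not depend on site $x$.}
\label{orth}
\end{equation}
Hence, if each $g_x$ is antisymmetric at $x$ and depends only on the sites
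within distance $r$ of $x$, then for every set $V$
\begin{equation}
\Bigl\|\sum_{x\in V}g_x\Bigr\|\le(2r+1)|V|^{1/2}\max_x\|g_x\| .
\label{range}
\end{equation}
No decay of spin correlations is needed here.

By (\ref{orth}), two local fluxes occurring in $J^0$ and $J^s$ are
uncorrelated when their distance exceeds $2s+2$. Thus $\kappa^t$ is a finite
sum of local averages. As $L\to\infty$, $\mu$ converges to the symmetric
mixture of the plus and minus phases $\mu^\pm$ \cite{FV}, so $\kappa^t$ has a
limit at every temperature. We define
$\kappa(T)=\lim_{t\to\infty}\lim_{L\to\infty}\kappa^t$.

\section{Transport of Energy by a Mobile Frame}

First we look for moves which work whatever the spins are. Let $x\sim y$. Let
$a_x$ be $\sigma_x/2$ times the sum of the spins at the other three neighbors
of $x$, and define $a_y$ likewise. Both belong to
$\{\pm\frac12,\pm\frac32\}$. Flip the spins in the order $x,y,x,y$ if
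$\sigma_x=\sigma_y$, and in the order $y,x,y,x$ otherwise. In both cases the
spins are restored, and the momenta change as
\begin{equation}
k_x\to k_x-a_x-\tfrac12\to k_x-1,\qquad
k_y\to k_y-a_y+\tfrac12\to k_y+1 .
\label{four}
\end{equation}
The flips are allowed when all these numbers lie in $[0,3]$. It follows that
the following changes of $(k_x,k_y)$, and their inverses, can be made with
all other variables restored:
\begin{enumerate}
\item[(i)] $(2,1)\to(1,2)$, always;
\item[(ii)] $(2,0)\to(1,1)$, if $y$ has a neighbor $w\ne x$ with $k_w=2$;
\item[(iii)] $(3,1)\to(2,2)$, if $x$ has a neighbor $w\ne y$ with $k_w=1$.
\end{enumerate}
Move (i) is immediate from (\ref{four}). In (ii) the only obstacle is
$a_y=\frac32$. In that case $w$ has momentum 2 and a parallel neighbor, so it
can flip. We flip $w$, perform (\ref{four}), and flip $w$ back. In (iii) the
only obstacle is $a_x=-\frac32$. Then $w$ has momentum 1 and an antiparallel
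neighbor, so it can again flip, and we proceed in the same way.

Call a site active if its momentum is 1 or 2. Let $V$ be a connected set of
active sites holding at least two 1's and two 2's. By (i) the momenta in $V$
can be permuted at will. A site with two neighbors in $V$ can therefore be
made active by (ii) or (iii), with $V$ remaining active. We say that $V$
absorbs this site. A neighbor of $V$ which is already active is absorbed
without any flip.

Next we build the carrier. Let $\bar k=\langle k_x\rangle\in(0,\frac32)$ and
put
\begin{equation}
\ell=\lceil C_0(1+\beta)e^{4\beta}\rceil,\qquad
W=\lceil(7-4\bar k)\ell\rceil ,
\label{ell}
\end{equation}
where the absolute constant $C_0\ge6$ is fixed in Appendix B. We take $L$
much larger than $\ell$. The frame $F_z$ consists of the $4\ell$ boundary
sites of the square $S_z=z+\{0,\dots,\ell\}^2$. A bond $b=(z,z')$, with
$z'=z+e_1$ or $z+e_2$, is called good for $\omega$ if every row and column of
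$S_z$ and of $S_{z'}$ contains an active site, and every interval $I$ in
these rows and columns satisfies
\begin{equation}
\Bigl|\sum_{x\in I}(k_x-\bar k)\Bigr|\le\frac{\ell}{12}.
\label{good}
\end{equation}
Otherwise it is called bad.

Suppose that $b$ is good, and let $V$ be a disjoint union of at most six such
intervals with $4\ell\le|V|\le6\ell$. A loading of $V$ is a state which
differs from $\omega$ only in the momenta on $V$, is active on $V$, and has
energy $H(\omega)+4W$. By (\ref{good}), the numbers of 2's and 1's which it
must have on $V$ satisfy
\begin{equation}
n_2\ge W+(\bar k-1)|V|-\frac\ell2\ge\frac\ell2,\qquad
n_1\ge(2-\bar k)|V|-W-\frac\ell2\ge\frac\ell2-1 .
\label{counts}
\end{equation}
Thus loadings exist, and both numbers are at least two. Let $I_z\omega$ be
the loading of $F_z$ in which the 2's come first in a fixed order.

We claim that allowed flips in $U_b=F_z\cup F_{z'}$ lead from $I_z\omega$ to
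$I_{z'}\omega$. Take $z'=z+e_1$, the other case being the same. The set
$U_b\setminus F_z$ consists of a column of $\ell+1$ sites just outside $F_z$
and a column of $\ell-1$ sites just inside. The frame absorbs the outer
column site by site, starting from an active site. It absorbs the inner
column starting from an end, which has two neighbors in $F_z$. At each stage
we have a loading to which (\ref{counts}) applies, and we end with a loading
of $U_b$. By symmetry $I_{z'}\omega$ also leads to a loading of $U_b$, and
the two loadings are connected by (i). This proves the claim.

Erasing loops, we obtain a self-avoiding path $\gamma_b(\omega)$ in the space
of states, from $I_z\omega$ to $I_{z'}\omega$. It changes only the $6\ell$
sites of $U_b$. We choose its sequence of flips by a rule which uses only the
variables within distance $2\ell$ of $z$.

Now we steer the frames around the bad bonds. Label a plaquette by its lower
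left corner, and join two plaquettes if their common bond is bad. Let $r(z)$
be the largest distance from $z$ to a plaquette in its cluster. Put
$M=\lfloor L/(10\ell)\rfloor$, and let $G$ be the event that
$r(z)\le2\ell M$ for all $z$. When $r(z)\le2\ell M$, the cluster does not
wind around the torus, and we let $\chi(z)$ be the height of its top
plaquette above $z$. On $G$ we set
\begin{equation}
\phi_{(z,z+e_1)}=1+\chi(z)-\chi(z-e_2),\qquad
\phi_{(z,z+e_2)}=\chi(z-e_1)-\chi(z),
\label{phi}
\end{equation}
and outside $G$ we set $\phi=0$. Direct substitution shows that $\phi$ has
zero divergence at each site. It vanishes on a bad bond, since the two
adjacent plaquettes lie in one cluster. On $G$ its total through each column
of horizontal bonds is $L$.

Finally we lift $\phi$ to the space of states. Let $n_x(\eta;\gamma)$ be the
number of steps of a path $\gamma$ which leave the state $\eta$ by a change
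at $x$, minus the number which enter $\eta$ by such a change. Define
\begin{equation}
\theta_x(\eta)=\sum_\omega\frac{\mu(\omega)}{\mu(\eta)}
\sum_{b\ {\rm good}}\phi_b(\omega)\,n_x(\eta;\gamma_b(\omega)).
\label{theta}
\end{equation}
This function is antisymmetric at $x$. In $\sum_xn_x$ only the end points of
the path contribute, and these cancel because $\phi$ has no divergence. Hence
\begin{equation}
\sum_x\theta_x=0 .
\label{div}
\end{equation}

The total flux along $\gamma_b$ is the increase of $\sum_xx_1E_x$ in local
coordinates. It equals $4W(z_1'-z_1)+d_{z'}-d_z$, where
\[
d_z=4\sum_{x\in F_z}(x_1-z_1)\left[k_x(I_z\omega)-k_x(\omega)\right].
\]
The terms $d_{z'}-d_z$ cancel when summed against $\phi$. In
$\langle\theta_xj_x\rangle$ each step is counted at both of its ends, with
the same sign by the antisymmetry of $j_x$. Therefore
\begin{equation}
\sum_x\langle\theta_xj_x\rangle=8WN\mu(G).
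\label{overlap}
\end{equation}
In Appendix B we show that, for all sufficiently large $L$,
\begin{equation}
\mu(G)\ge\frac12,\qquad
\Bigl\|\sum_{x\ {\rm even}}\theta_x\Bigr\|^2\le KN,\qquad
\sum_x\|\theta_x\|^2\le KN,
\label{norms}
\end{equation}
with $K=e^{C(1+\beta)\ell}$.

\section{Thermal Conductivity bounded via the Kubo Formula}

Let $0<\epsilon<1$. The existence of the limit $\kappa(T)$ is proved in
Appendix A. It is then also the limit of $\bar\kappa^t$, which we bound here
uniformly in $t$ and in large $L$.

For the upper bound we use forward and backward martingales, in the manner of
Lyons and Zheng \cite{LZ}. Order the sites within each sublattice, and number
the scheduled updates $n=1,\dots,tN$. Let the $n$th one have site $x_n$ and
variable $\xi_n$, and lead from $\eta_{n-1}$ to $\eta_n$. If each $g_x$ is
antisymmetric at $x$, checking the two values of $\xi_n$ gives
\begin{equation}
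2\epsilon\,\xi_ng_{x_n}(\eta_{n-1})
=(\xi_n-p)g_{x_n}(\eta_{n-1})-(\xi_n-p)g_{x_n}(\eta_n).
\end{equation}
The variable $\xi_n$ is independent of the history up to $\eta_{n-1}$, so the
first terms on the right are orthogonal for different $n$. It is also
independent of the history from $\eta_n$ on, so the second terms are
orthogonal too. Each of the two sums over $n$ has squared norm
$p\epsilon t\sum_x\|g_x\|^2$. Consequently
\begin{equation}
\Bigl\|\sum_n\xi_ng_{x_n}(\eta_{n-1})\Bigr\|^2
\le\frac p\epsilon\,t\sum_x\|g_x\|^2 .
\label{mart}
\end{equation}
The choice $g_x=j_x$ yields $T^2\bar\kappa^t\le2p/\epsilon$.

For the lower bound we construct a variable which is correlated with the flux
in one time step and with nothing before or after it. Fix $t$, and write
$\eta=\omega^{t+1/2}$ and $\xi_x=\xi_x^t$. Put $s_x=-1$ on even sites and
$s_x=1$ on odd sites. By antisymmetry,
$J^t=\sum_xs_x\xi_xj_x(\eta)$. Define
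\begin{equation}
Y^t=\sum_xs_xv_x\theta_x(\eta),\qquad
v_x=\begin{cases}\epsilon/p&\text{if }\xi_x=1,\\
p/\epsilon&\text{if }\xi_x=0.\end{cases}
\label{Y}
\end{equation}
These weights satisfy
\begin{equation}
\langle v_x\rangle=1,\quad \langle v_x\xi_x\rangle=\epsilon,\quad
\langle v_x(1-2\xi_x)\rangle=-\langle1-2\xi_x\rangle,\quad
{\rm Var}\,v_x=\frac1{p\epsilon}-4 .
\label{v}
\end{equation}

Let $\mathbb E_-$ be the conditional average given the history up to
$\omega^t$. For an odd site, the first identity in (\ref{v}) gives
$\mathbb E_-[v_x\theta_x]=\mathbb E_-[\theta_x]$. For an even site we have
$\theta_x(\eta)=(1-2\xi_x)\theta_x(\eta')$, where $\eta'$ is obtained from
$\omega^t$ by the even updates other than that at $x$. The third identity
then gives $\mathbb E_-[v_x\theta_x]=-\mathbb E_-[\theta_x]$. Hence
\[
\mathbb E_-[Y^t]=\mathbb E_-\Bigl[\sum_x\theta_x(\eta)\Bigr]=0
\]
by (\ref{div}). The state $\eta$ is equally obtained from $\omega^{t+1}$ by
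the odd updates, and the $\xi_x$ are independent of the history from
$\omega^{t+1}$ on. The same argument with the sublattices exchanged shows
that $Y^t$ has zero conditional average given that history. Thus
\begin{equation}
\langle Y^tY^s\rangle=\langle Y^tJ^s\rangle=0\qquad(s\ne t).
\label{white}
\end{equation}

Since $\eta$ is independent of $\xi$, the equal-time correlation is
\[
\langle Y^tJ^t\rangle
=p\sum_y\Bigl\langle j_y\,s_y\sum_xs_x\theta_x\Bigr\rangle
+(\epsilon-p)\sum_y\langle\theta_yj_y\rangle .
\]
By (\ref{div}), $s_y\sum_xs_x\theta_x$ is twice the sum of $\theta_x$ over
the sublattice of $y$. The function $j_y$ depends on no other site of that
sublattice, so only $x=y$ survives by (\ref{orth}). Using (\ref{overlap}) and
(\ref{norms}), we find
\begin{align}
\langle Y^tJ^t\rangle&=\sum_y\langle\theta_yj_y\rangle\ge4WN,\label{YJ}\\
\|Y^t\|^2&=4\Bigl\|\sum_{x\ {\rm even}}\theta_x\Bigr\|^2
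+\Bigl(\frac1{p\epsilon}-4\Bigr)\sum_x\|\theta_x\|^2\le\frac{KN}{p\epsilon}.
\end{align}
The Schwarz inequality for $Q_t$ and $\sum_{s<t}Y^s$, together with
(\ref{white}), now gives
\begin{equation}
\|Q_t\|^2\ge t\,\frac{\langle Y^0J^0\rangle^2}{\|Y^0\|^2}
\ge\frac{16W^2p\epsilon}{K}\,tN .
\label{lower}
\end{equation}
Hence $T^2\bar\kappa^t\ge p\epsilon/K$, and (\ref{main}) follows from
(\ref{ell}).

Both sides of (\ref{main}) are positive and continuous for $\beta\ge0$. Thus
$\kappa$ is of exact order $T^{-2}$ at high temperatures, and it stays
between two positive constants near $T_{\rm C}$. The specific heat $c_V$
diverges logarithmically at $T_{\rm C}$ \cite{Onsager}. Therefore the energy
diffusion constant, defined by the Einstein relation, obeys
\begin{equation}
D(T)=\frac{\kappa(T)}{c_V(T)}\asymp\frac1{\bigl|\log|T-T_{\rm C}|\bigr|}
\qquad(T\to T_{\rm C}),
\end{equation}
where $\asymp$ means upper and lower bounds with constants depending on
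$\epsilon$.

\section{Thermal Conduction between Two Heat Reservoirs}

Remove the couplings between columns $L$ and $1$, and use these two columns
as reservoirs at temperatures $T_{\rm L}=T+\tau/2$ and $T_{\rm R}=T-\tau/2$.
When its sublattice is updated, a reservoir site redraws $(\sigma_x,k_x)$
from the conditional Gibbs distribution at its own temperature. The other
sites evolve as before, and the system starts from equilibrium at $T$. Let
$q_t$ be the sum of the fluxes in column $L/2$ up to time $t$. For a square
sample the conductivity measured in linear response is
\begin{equation}
\kappa_{\rm res}=\lim_{\tau\to0}\lim_{t\to\infty}
\frac{\langle q_t\rangle}{t\tau}.
\end{equation}
We show that, for all sufficiently large $L$,
\begin{equation}
p\epsilon\,e^{-C(1+\beta)\ell^2}\le T^2\kappa_{\rm res}
\le\frac{2p}{\epsilon}\,\frac L{L-2}.
\label{res}
\end{equation}
The response of the flux per row is thus of exact order $1/L$, as the Fourier
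law requires, even at $T_{\rm C}$.

First we reduce the problem to equilibrium by the argument of \cite{LS}. The
states split into classes connected by the possible single-site changes. The
classes do not depend on $\tau$, and on each of them the chain is irreducible
and aperiodic. By the Perron--Frobenius theorem,
$\Psi(\lambda,\tau)=\lim_tt^{-1}\log\langle e^{\lambda q_t}\rangle$ is
analytic on each class. Put $\Delta\beta=T_{\rm R}^{-1}-T_{\rm L}^{-1}$.
Energy conservation and the heat-bath rule show that the probability of a
history, divided by that of its reverse under the reversed order of updating,
is $e^{\Delta\beta\,q_t+O(1)}$ at fixed $L$. Hence
$\Psi(-\Delta\beta,\tau)=0$. Expanding this to second order in $\tau$ and
averaging over the classes, we obtain
\begin{equation}
T^2\kappa_{\rm res}=\lim_{t\to\infty}\frac{\|q_t\|^2}{2t},
\label{FDT}
\end{equation}
with the right side evaluated at $\tau=0$.

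The proof of (\ref{mart}) applies to the updates of the $L(L-2)$ inner sites.
Their total flux is $(L-2)q_t+O(1)$, because the energy of each column is
bounded. This gives the upper bound in (\ref{res}).

For the lower bound we need to create a frame at a reservoir. A reservoir
site may take any value, so it can imitate the flips of the torus rule, and
moves (i)--(iii) remain available. Let $z_1=2$ and let $(z,z+e_1)$ be good.
Let $V_0$ be the $\ell+1$ reservoir sites next to $S_z$. Starting from
$\omega$, make $V_0$ active and absorb the columns of $S_z$ in turn. Before
each absorption, reset $V_0$ so that it holds at least two 1's and two 2's.
At the end, use (i) and the reservoir to make all momenta in $V_0\cup S_z$
equal to 1. The same procedure leads from $I_z\omega$ to the same state. Thus
$\omega$ is connected to $I_z\omega$, and likewise at the right end.

In (\ref{theta}) we now keep only the bonds within $2\le z_1\le L-\ell-1$,
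and drop the vertical bonds in the two extreme columns. We prolong the paths
of the leftmost bonds so that they start at $\omega$, prolong those of the
rightmost bonds so that they end at $\omega$, and erase loops. The flow
$\phi$ has the same total at both ends, so (\ref{div}) still holds.

At an inner site $\theta_x$ is antisymmetric. At a reservoir site it has zero
conditional average given the other sites. In both cases it satisfies
(\ref{orth}). Each path changes at most $2\ell^2$ sites, so Appendix B gives
(\ref{norms}) with $K$ replaced by $K'=e^{C(1+\beta)\ell^2}$.

Let $h(z)$ be the excess energy of $I_z\omega$ over $\omega$ in the columns
$x_1\ge L/2$. The flux through column $L/2$ along $\gamma_b$ is
$h(z')-h(z)$, and $h$ equals $0$ at the left end and $4W$ at the right end.
Summation by parts gives
\[
\sum_{x:\,x_1=L/2}\langle\theta_xj_x\rangle=8WL\mu(G).
\]
Define $Y^t$ by (\ref{Y}) with $v_x=1$ at reservoir sites. At an even
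reservoir site, the required identity
$\mathbb E_-[v_x\theta_x]=-\mathbb E_-[\theta_x]$ holds because both sides
vanish. The same is true at odd reservoir sites backward in time. The
derivation of (\ref{lower}), with the sum in (\ref{YJ}) restricted to column
$L/2$, then gives $\|q_t\|^2\ge16W^2p\epsilon\,t/K'$. With (\ref{FDT}) this
completes the proof of (\ref{res}).

\section{Low-Temperature Analysis of Thermal Conductivity}

In this section $\beta$ is large and $m=\lfloor e^{4\beta}/36\rfloor$. We
show that the energy is trapped in small rectangles, apart from very rare
exceptions. The choice of test function follows the idea of \cite{Sh1}.

The local averages in $\bar\kappa^t$ are even in the spins, so their limits
can be computed in $\mu^+$. We use $\mu^+$ on the infinite lattice and
confine the updates to a large box $\Lambda$. Equations (\ref{orth}),
(\ref{range}), and (\ref{mart}) remain valid, and
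$\|Q_t\|^2/(2t|\Lambda|T^2)$ tends to the thermodynamic limit of
$\bar\kappa^t$ as $\Lambda$ grows.

The closure $[V]$ of a finite set $V$ is obtained by repeatedly adding any
site with at least two neighbors in the set. A rectangle $R$ is spanned if
$R=[V\cap R]$. We use three standard facts \cite{AL}. The connected
components of $[V]$ are spanned rectangles. A spanned rectangle has no two
adjacent rows or columns free of $V$. If its longer side is at least $m$, it
contains a spanned rectangle whose longer side lies in $[m,2m+1]$.

Mark a site if $\sigma_x=-1$ or $k_x>0$. Let $B_x$ be the event that the box
of radius $2m$ around $x$ contains a rectangle, with longer side at least
$m$, spanned by the marked sites. First we prove
\begin{equation}
\mu^+(B_x)\le Cm^32^{-m/2}.
\label{rare}
\end{equation}
On $B_x$ there are $\lfloor m/2\rfloor$ adjacent disjoint strips of size
$2\times(2m+1)$, each containing a marked site. Their position and
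orientation can be chosen in at most $Cm^2$ ways. If a strip has only minus
spins, it is surrounded by a contour of length at least $4m$. By the Peierls
estimate this has probability at most $2^{-m}$. Otherwise each strip contains
a positive momentum or two antiparallel bonds on one plaquette, for which
there are at most $(4m+2)+12m\le18m$ choices.

A given momentum is positive with probability at most $e^{-4\beta}$. Any $n$
given bonds are all antiparallel with probability at most $e^{-2\beta n}$.
Indeed, when their couplings are removed, the first Griffiths inequality
\cite{FV} shows that they are no more likely to be all antiparallel than all
parallel. Restoring the couplings multiplies the ratio by $e^{-2\beta n}$.
The second alternative thus has probability at most
$(18me^{-4\beta})^{\lfloor m/2\rfloor}\le2^{-\lfloor m/2\rfloor}$, and
(\ref{rare}) follows.

Next we assign the energy of each antiparallel bond to its minus end, and put
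\[
E_y'=4k_y+(1-\sigma_y)\,\#\{w\sim y:\sigma_w=1\}.
\]
This vanishes at unmarked sites. For a marked site $y$, take the closure of
the marked sites within distance $m$ of $y$. Let $\lambda_y$ be the first
coordinate of the left side of the rectangle containing $y$. For an unmarked
site put $\lambda_y=y_1$. Define
\begin{equation}
\Gamma=\sum_y\left[(\lambda_y-y_1)E'_y
+\tfrac12(1+\sigma_{y-e_1})(1-\sigma_y)\right],\qquad
g_x=j_x+\Gamma\circ\Omega_x-\Gamma ,
\end{equation}
where $y$ runs over the sites within distance $m$ of $\Lambda$. The second
term in $\Gamma$ accounts for the reassignment of the horizontal bonds. Thus,
for $x\in\Lambda$, $g_x$ is the change of $\sum_y\lambda_yE_y'$ under
$\Omega_x$. It is antisymmetric at $x$, has range $2m$, and is bounded by
$Cm^3$.

We claim that $g_x=0$ outside $B_x$. A flip at $x$ can change only the mark
of $x$. If $x$ is unmarked before or after the flip, it has at least two
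minus neighbors. Hence the closure of the marks in the box of radius $2m$
contains $x$ and is unchanged by the flip. Outside $B_x$ its rectangles have
sides less than $m$. Being spanned, they are exactly the rectangles which
define $\lambda_y$ for the marked sites within distance $m$ of $x$, before
and after the flip. More distant terms are not affected. Finally, the flip
only redistributes $E'$ among $x$ and its minus neighbors, all of which lie
in one rectangle. This proves the claim, and gives
\begin{equation}
\|g_x\|^2\le Cm^92^{-m/2}.
\label{gsmall}
\end{equation}

Let $\tilde Q_t$ be defined like $Q_t$ with $g_x$ in place of $j_x$, so that
\begin{equation}
Q_t=\tilde Q_t+\Gamma(\omega^0)-\Gamma(\omega^t).
\label{split}
\end{equation}
A change of one variable changes $\Gamma$ by at most $Cm^3$. Let
$S=Cm^3\sum_y(\sigma_y+k_y)$, summed over the sites on which $\Gamma$
depends. Both $S+\Gamma$ and $S-\Gamma$ are increasing, so their covariance
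is nonnegative by the FKG inequality, a device taken from \cite{Newman}.
Since the susceptibility of the plus phase is bounded at low temperatures
\cite{FV}, we have for large $\Lambda$
\begin{equation}
{\rm Var}\,\Gamma\le{\rm Var}\,S\le Cm^6|\Lambda| .
\label{varG}
\end{equation}

For $0<\epsilon<1$ we apply (\ref{mart}) to $\tilde Q_t$, let $\Lambda$ grow,
and then let $t\to\infty$. Equations (\ref{gsmall})--(\ref{varG}) give
\begin{equation}
T^2\kappa(T)\le\frac p\epsilon\exp(-ce^{4\beta}).
\label{lowT}
\end{equation}
Together with the lower bound in (\ref{main}), this proves (\ref{loglog}).

A finite-time statement holds also for $\epsilon=0$. Regard the terms of
$\tilde Q_t$ in one half step as functions of the state at its beginning.
Each is antisymmetric at its own site, has range $2m+1$, and obeys
(\ref{gsmall}). Applying (\ref{range}) to each of the $2t$ half steps, we
obtain in the thermodynamic limit
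\begin{equation}
T^2\bar\kappa^t\le\frac{Ce^{24\beta}}t+t\exp(-ce^{4\beta})\qquad(t\ge1).
\label{det}
\end{equation}
Thus, at times near $\exp(ce^{4\beta}/2)$, the averaged Kubo sum of the
original CCA is also doubly exponentially small.

\section{Heat Conduction in Related Models}

Creutz's rule is often applied at randomly chosen sites \cite{MT}. Let the
sites $x_n$ be independent and uniform, with $N$ updates per unit time and no
omissions. By (\ref{div}), the variable
$\theta_{x_n}(\eta_{n-1})=-\theta_{x_n}(\eta_n)$ has zero conditional average
given either the past or the future. Using it in place of $Y^t$ gives
$T^2\bar\kappa^t\ge1/K$. With $\bar j=N^{-1}\sum_xj_x$ we also have
\[
2Q_t=\sum_n(j_{x_n}-\bar j)(\eta_{n-1})-\sum_n(j_{x_n}-\bar j)(\eta_n)
+\bar j(\eta_0)-\bar j(\eta_{tN}).
\]
Each sum has orthogonal terms, so $\|Q_t\|\le2\sqrt{tN}+2$. Hence
$1/K\le T^2\bar\kappa^t\le2+o(1)$ as $L\to\infty$, uniformly in $t$ and at
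every temperature.

The omissions can also be generated without random numbers. Stack copies of
the plane, give each site a control bit, and shift all bits to the next plane
after each time step. This is a deterministic reversible automaton in three
dimensions. If the initial bits are independent with mean $p$, each plane
follows the dynamics of Sec.~II. Given the bits, different planes are
independent and have zero mean flux. The Kubo sums along the planes are
therefore the same as ours, and (\ref{main}) holds for this automaton.

For the Q2R, the proofs of (\ref{mart}), (\ref{lowT}), (\ref{det}), and
Appendix A apply with the momenta deleted. Its Kubo formula with
$0<\epsilon<1$ thus converges to a finite value at every temperature. Our
lower bound uses the momenta and does not apply to it.

\section{Summary and Discussion}

We have shown that omitting an arbitrarily small fraction of the updates is
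enough to settle whether the conductivity of the CCA vanishes or diverges at
$T_{\rm C}$. It does neither, whether it is defined by the Kubo formula or by
the linear response to reservoirs. This agrees with the numerical finding of
\cite{STM} for $\epsilon=0$. Critical correlations cannot make it diverge,
because the flux is antisymmetric under a single update. They cannot make it
vanish, because an active frame moves through every spin configuration.

We have also found that $\log(1/\kappa)$ equals $e^{4/T}$ at low
temperatures, up to a factor between $c$ and $C/T^2$. A conductivity of this
size is positive but soon becomes unobservable, which is consistent with the
freezing reported in \cite{CMV,MT}.

Several questions are left. We have not proved that $\kappa$ is continuous at
$T_{\rm C}$, that $\kappa_{\rm res}$ converges to $\kappa$, or that the Q2R
conducts. Above all, bounds uniform as $\epsilon\to0$ would need information
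on the deterministic dynamics which our method does not provide.

\appendix
\section{}

Here we prove that the Kubo formula converges for $0<\epsilon<1$. We combine
the sector condition of Varadhan \cite{Var} with a numerical-range argument
known for products of projections \cite{BS}. Constants may now depend on
$\epsilon$.

The transition operators of the two half steps are
\[
P_{\rm e}=\prod_{x\ {\rm even}}(\epsilon+p\,\Omega_x),\qquad
P_{\rm o}=\prod_{x\ {\rm odd}}(\epsilon+p\,\Omega_x),
\]
where $\Omega_xf=f\circ\Omega_x$. On the torus they are self-adjoint with
spectrum in $[-|1-2p|,1]$.

Let $\mathcal V$ be the complex span of the local functions which are
antisymmetric at some site. It is invariant under both operators, since
$f-\Omega_xf$ is antisymmetric at $x$. For $f\in\mathcal V$ let $\hat f$ be
the sum of its translates by even vectors, and put
$(f,g)=\lim_LN^{-1}\langle\hat f^*\hat g\rangle$. By (\ref{orth}) this is a
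finite sum of local averages, also at $T_{\rm C}$. Dividing by null vectors
and completing, we obtain a Hilbert space $\mathcal H$, whose norm is used in
the rest of this Appendix. Self-adjointness and the spectral bounds pass to
$\mathcal H$.

Put $P=P_{\rm e}P_{\rm o}$, and let $j_{\rm e},j_{\rm o}$ be the fluxes at
one even and one odd site. Conditioning $J^0$ on $\omega^1$ and $J^{n+1}$ on
$\omega^{n+1}$, we find for $n\ge0$
\begin{equation}
\lim_{L\to\infty}\frac{\langle J^0J^{n+1}\rangle}N=-p^2(g_1,P^ng_2),\qquad
g_1=j_{\rm o}+P_{\rm o}j_{\rm e},\quad g_2=j_{\rm e}+P_{\rm e}j_{\rm o}.
\label{terms}
\end{equation}
Let $\mathcal D_\alpha(f)=(f,(1-P_\alpha)f)$ for $\alpha={\rm e,o}$, and
$\mathcal D=\mathcal D_{\rm e}+\mathcal D_{\rm o}$. Since
$(1-P_\alpha)j_\alpha=2pj_\alpha$, each $g_i$ is a sum of elements in the
ranges of $1-P_{\rm e}$ and $1-P_{\rm o}$. Therefore
\begin{equation}
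|(g_i,f)|\le C\mathcal D(f)^{1/2}.
\label{adm}
\end{equation}

The spectral bounds give $1-P_\alpha^2\ge c(1-P_\alpha)$ and
$(1-P_\alpha)^2\le2(1-P_\alpha)$. From these,
\[
\|f\|^2-\|Pf\|^2\ge c\left[\mathcal D_{\rm o}(f)
+\mathcal D_{\rm e}(P_{\rm o}f)\right],\qquad
\mathcal D_{\rm e}(f)\le2\mathcal D_{\rm e}(P_{\rm o}f)+8\mathcal D_{\rm o}(f).
\]
Using also $1-P=(1-P_{\rm e})+(1-P_{\rm o})-(1-P_{\rm e})(1-P_{\rm o})$, we
obtain
\begin{gather}
{\rm Re}\,(f,(1-P)f)\ge\tfrac12\left(\|f\|^2-\|Pf\|^2\right)\ge c\mathcal D(f),
\label{coer}\\
|(g,(1-P)f)|\le3\,\mathcal D(g)^{1/2}\mathcal D(f)^{1/2}.
\label{sector}
\end{gather}

First we show that the series of the terms (\ref{terms}) is Abel summable.
For $\lambda>0$ let
\[
u_\lambda=(\lambda+1-P)^{-1}g_2=\sum_{n\ge0}(1+\lambda)^{-n-1}P^ng_2 .
\]
By (\ref{adm}) and (\ref{coer}),
$\lambda\|u_\lambda\|^2+c\mathcal D(u_\lambda)\le C\mathcal D(u_\lambda)^{1/2}$.
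Thus $\mathcal D(u_\lambda)$ is bounded and $\lambda u_\lambda\to0$ as
$\lambda\to0$. Let $\mathcal H_1$ be the Hilbert space obtained from the
seminorm $\mathcal D^{1/2}$. The form in (\ref{sector}) and the functionals
in (\ref{adm}) extend continuously to it. Every weak limit point $u$ of
$u_\lambda$ in $\mathcal H_1$ satisfies $(f,(1-P)u)=(f,g_2)$ for all $f$, and
by (\ref{coer}) this equation has at most one solution. Hence
$(g_1,u_\lambda)$ converges.

Next we show that the terms are $O(1/n)$. Let $\|f\|=1$ and $w=(f,Pf)$. By
(\ref{coer}) and (\ref{sector}),
\[
1-|w|\ge\tfrac12(1-\|Pf\|^2)\ge c|1-w| .
\]
For $|\zeta|>1$ it follows that
$|\zeta-1|\le|\zeta-w|+C(1-|w|)\le C|\zeta-w|$, and hence
$\|(\zeta-P)^{-1}\|\le C/|\zeta-1|$. An operator with this resolvent bound
satisfies $\|P^n(1-P)\|\le C/n$ \cite{Ritt}. Then (\ref{coer}) gives
$\mathcal D(P^nf)\le C\|f\|^2/n$, and (\ref{adm}) gives
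$\|P^{*n}g_1\|\le Cn^{-1/2}$. Exchanging the sublattices, we get
$\|P^ng_2\|\le Cn^{-1/2}$. Splitting the power of $P$ into two halves, we
conclude that $(g_1,P^ng_2)=O(1/n)$.

By Littlewood's Tauberian theorem, an Abel summable series with terms
$O(1/n)$ converges. Thus $\kappa(T)$ exists.

\section{}

Here we prove (\ref{norms}). A site is active with probability
$\rho=1/(2\cosh4\beta)\ge e^{-4\beta}/2$. By Hoeffding's inequality applied
to (\ref{good}), a bond is bad with probability at most
\[
\delta=4(\ell+1)e^{-\rho\ell}+8(\ell+1)^3e^{-\ell/1296}.
\]
We fix $C_0$ in (\ref{ell}) so large that $32\ell\delta\le\frac14$ for all
$\beta>0$.

Locate a bond $(z,z')$ at $z$. Bonds at mutual distances at least $2\ell$ are
bad independently, because goodness involves only nearby momenta. Suppose
$r(z)>2\ell i$ with $i\ge1$. Then a chain of bad bonds, with consecutive
distances at most one, starts on plaquette $z$ and ends at distance at least
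$2\ell i-1$ from its first bond. Select the first bond. Then repeatedly
select the bond following the last one at distance less than $2\ell$ from the
previous selection. This gives at least $i$ bad bonds, with mutual distances
at least $2\ell$ and consecutive distances exactly $2\ell$. There are at most
$32\ell$ choices for each. Hence
\begin{equation}
\mu(r(z)>2\ell i)\le4^{-i},\qquad 1-\mu(G)\le N4^{-M}.
\label{tail}
\end{equation}
In particular $\mu(G)\ge\frac12$ for large $L$.

For $0\le i\le M$, let $\phi_{b,i}$ be the right side of (\ref{phi}) when the
larger of the radii of the two plaquettes adjacent to $b$ lies in
$(2\ell(i-1),2\ell i]$, and zero otherwise. It vanishes if $b$ is bad, and
depends only on the momenta within distance $C\ell(i+1)$ of $b$. By
(\ref{tail}),
\begin{equation}
\|\phi_{b,i}\|\le C\ell(i+1)2^{-i}.
\label{phii}
\end{equation}
The remainder $\phi_b-\sum_i\phi_{b,i}$ vanishes on $G$ and on bad bonds, and
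is bounded by $L$. Its norm is at most $N2^{-M}$.

Let $\theta_{x,i}$ be given by (\ref{theta}) with $\phi_{b,i}$ in place of
$\phi_b$. It satisfies (\ref{orth}) and has range $C\ell(i+1)$. The states on
$\gamma_b(\omega)$ differ from $\omega$ only on a fixed set of at most $n$
sites within distance $2\ell$ of $b$, where $n=6\ell$ in Sec.~III and
$n=2\ell^2$ in Sec.~V. This has three consequences. For given $x$ and $\eta$,
at most $C\ell^28^n$ pairs $(b,\omega)$ contribute to (\ref{theta}). Each
path contains at most $8^n$ states, and $|n_x|\le1$. Finally,
$\mu(\omega)/\mu(\eta)\le e^{20\beta n}$ for the contributing terms, since a
change at one site changes $H$ by at most 20. The Schwarz inequality
therefore gives
\begin{equation}
\|\theta_{x,i}\|\le C\ell^28^ne^{10\beta n}\max_b\|\phi_{b,i}\| .
\end{equation}

The same estimate applies to the remainder. Its contribution tends to zero as
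$L\to\infty$, even after summation over all $x$. Applying (\ref{range}) for
each $i$ and using (\ref{phii}), we arrive at
\[
\Bigl\|\sum_{x\ {\rm even}}\theta_x\Bigr\|
\le C\ell^48^ne^{10\beta n}\sqrt N\sum_{i\ge0}(i+1)^22^{-i}+o(1).
\]
By the triangle inequality, $(\sum_x\|\theta_x\|^2)^{1/2}$ obeys the same
bound. This proves (\ref{norms}) with the constant $e^{C(1+\beta)n}$, which
gives $K$ and $K'$ in the two cases.

\end{document}
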